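\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathcal P}
\begin{document}

\begin{center}
{\Large\bf Coxeter groups with isolated flats\\ and Poincar\'e duality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{11.5cm}{\small {\it Abstract.}
We prove that a Coxeter group with isolated flats which is a virtual Poincar\'e duality group of dimension $n$ is virtually abelian if $n\ge 300$, or if it is right-angled and $n\ge15$. Earlier bounds required restrictions on the flats. For $n\ge600$ we prove more: a Coxeter group with virtual Poincar\'e duality is not hyperbolic relative to any family of proper standard subgroups with virtual Poincar\'e duality. As an application, we bound the dimension of non-cocompact projective reflection groups of finite covolume.}
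\end{center}

\section{Introduction}

Let $W$ be a finitely generated Coxeter group.

We call $W$ a {\it virtual $PD^n$-group} if some subgroup of finite index satisfies Poincar\'e duality in dimension $n$. This is the case whenever $W$ acts properly and cocompactly on a contractible $n$-manifold. The group $W$ has {\it isolated flats} if it is hyperbolic relative to a family of virtually abelian subgroups. Every Coxeter polytope of finite volume in $\HH^n$ yields a group with both properties, once its cusps are cut off by new mirrors.

Our question is whether such groups, apart from the virtually abelian ones, exist in all dimensions. For polytopes in $\HH^n$ the answer is negative. Vinberg~\cite{V2} proved that $n\le29$ in the compact case, and Prokhorov~\cite{Pr} and Khovanskii~\cite{Kh} that $n\le995$ in general. Recent preprints of Guo and Zheng~\cite{GZ} and Kolpakov~\cite{K1} lower the last bound to $81$ and $57$. For right-angled polytopes see~\cite{PV,K2}.

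For abstract Coxeter groups, only special cases seem to have been treated. Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS} showed that $n\le61$ if there are no flats. Przytycki and \'Swi\k{a}tkowski~\cite{PS} obtained a bound for right-angled groups whose nerves have isolated squares. Le~\cite{Le} bounded $n$ when the maximal flats have codimension one.

Here we answer the question with no assumption on the flats: $n<300$ (Theorem~\ref{flats}), and $n\le14$ in the right-angled case (Theorem~\ref{right}). A bound $n<600$ persists when the virtually abelian subgroups are replaced by arbitrary proper standard subgroups with virtual Poincar\'e duality (Theorem~\ref{main}). We also obtain a projective version of the Prokhorov--Khovanskii theorem (Theorem~\ref{proj}).

As in Tumarkin's classification~\cite{T} of products of two simplices and pyramids over them, the combinatorial type of a polytope with few facets forces Lann\'er or quasi-Lann\'er subdiagrams. These are small and cannot be far from each other. We apply this to the triangles and quadrilaterals obtained from $2$-faces by contracting certain sides. The count of plane angles goes back to Nikulin~\cite{N} and Vinberg~\cite{V2}. It was combined with quasi-Lann\'er diagrams in~\cite{Pr} and carried over to homology spheres in~\cite{JS}. In~\cite{K1} cusps enter this count through the $h$-vectors of their vertex figures; Lemma~\ref{hvec} does the same for faces of any codimension.

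\section{Diagrams and nerves}

We first collect what is needed about Coxeter diagrams and simplicial spheres, referring to~\cite{D,H,S} for proofs.

Let $\Sigma$ be the Coxeter diagram of $W$. We call its edges {\it bonds}; a bond with label $3$ is {\it simple}. A set of nodes is identified with the subdiagram it spans, and it generates a {\it standard subgroup}. Two subdiagrams are {\it orthogonal} if they are disjoint and no bond joins them. The set of nodes orthogonal to $J$ is denoted by $J^\perp$.

A connected diagram is {\it elliptic}, {\it affine} or {\it indefinite} according as its Gram matrix is positive definite, positive semidefinite and singular, or neither. Affine and indefinite diagrams are always understood to be connected. An arbitrary diagram is {\it elliptic} if all its components are, and {\it semidefinite} if no component is indefinite. These two classes correspond to finite and to virtually abelian groups. A {\it tail of length $r$} in a diagram is a path $y_1,\dots,y_r$ with simple bonds such that $y_2,\dots,y_r$ meet no other bonds. The classification lists give the following.

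\begin{itemize}
\item[(D1)] Proper subdiagrams of an affine diagram are elliptic.
\item[(D2)] A minimal indefinite diagram is a Lann\'er or quasi-Lann\'er diagram and has at most $10$ nodes. A minimal non-elliptic diagram is affine or has at most $5$ nodes.
\item[(D3)] A connected semidefinite diagram with at least $10$ nodes is a cycle, or a path with at most two additional leaves. Its degrees are at most $3$, a node of degree $3$ is adjacent to two leaves, and a non-simple bond joins a leaf to a node of degree $2$.
\item[(D4)] A tail in an affine diagram has length at most $6$.
\end{itemize}

\begin{lemma}\label{pairs}
Let $d=8$ or $14$. A semidefinite diagram with $m$ nodes contains at most $dm$ pairs of nodes at distance at most $d$.
\end{lemma}

\begin{proof}
We may assume that the diagram is connected and $m>2d+1$, so (D3) applies. A cycle has $dm$ such pairs. A path with $m'\ge m-2$ nodes has $dm'-d(d+1)/2$, and each additional leaf adds at most $d+2$.
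\end{proof}

The {\it nerve} of $\Sigma$ is the simplicial complex formed by the elliptic subdiagrams. A {\it homology sphere} is a pure complex in which the link of every simplex, including the empty one, has the integral homology of a sphere of its own dimension. By a theorem of Davis (\cite{D}, Th.~10.9.2), $W$ is a virtual $PD^n$-group if and only if $\Sigma$ is an orthogonal union of an elliptic diagram and a diagram whose nerve is a homology $(n-1)$-sphere.

Suppose that the nerve of $\Sigma$ is a homology $(n-1)$-sphere. We speak of it as if it were dual to a simple polytope $P$. Thus an elliptic subdiagram with $n-k$ nodes is a {\it $k$-face}, the empty one being $P$. A face $J$ {\it lies in} a face $J'$ if $J\supset J'$; inclusion signs always refer to sets of nodes. An edge $e$ has two vertices $e\cup\{a\}$ and $e\cup\{b\}$. The link of a $2$-face $F$ is a cycle. Its nodes $x$, or the edges $F\cup\{x\}$, are the {\it sides} of $F$, and $p(F)$ is their number. An {\it angle} is a vertex $v$ together with two nodes $x,y\in v$. It belongs to the $2$-face $v\setminus\{x,y\}$.

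Let $Q$ be a face of dimension $k\ge1$ and codimension $t$, with $f(Q)$ vertices. Its link is a homology sphere, whose $h$-vector $h_0(Q),\dots,h_k(Q)$ is non-negative and symmetric, with sum $f(Q)$. It is also unimodal~\cite{A,PaP,KX}. (For Theorems~\ref{flats}--\ref{proj} unimodality is needed only for products of simplices, where it is elementary.) Let $Y_Q$ be the random variable equal to $k-2j$ with probability $h_j(Q)/f(Q)$. Writing $x_+=\max(x,0)$, put
$$\sigma(Q)^2=\EE\,Y_Q^2,\qquad z(Q)=\EE\,(|Y_Q|-t)_+^2 .$$

\begin{lemma}\label{hvec}
Write $Y,\sigma,z$ for $Y_Q,\sigma(Q),z(Q)$.
\begin{itemize}
\item[{\sc (i)}] The sum of $p(F)-4$ over the $2$-faces lying in $Q$ equals $f(Q)(k-\sigma^2)/2$.
\item[{\sc (ii)}] If no two of the faces $Q_1,\dots,Q_N$ share a vertex, then
$f(P)\sigma(P)^2\ge\sum_\nu f(Q_\nu)z(Q_\nu)$.
\item[{\sc (iii)}] $z\ge(\sigma-t\,\EE|Y|/\sigma)_+^2$. If $\sigma\ge4$, then $z\ge(\sigma-7t/8)_+^2$.
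\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} The face $Q$ has $\binom k2f(Q)$ angles. The number of its $2$-faces is $\sum_j\binom j2h_j(Q)$, which by symmetry equals $f(Q)(k^2-2k+\sigma^2)/8$. This gives~{\sc (i)}.

{\bf 2.} Let $R$ be the rational face ring of the nerve, and let $A$ be the polynomial subring generated by a linear system of parameters. Since $R$ is Cohen--Macaulay, it is a free $A$-module with $h_i(P)$ generators of degree $i$. Let $T_\nu$ be the set of nodes of $Q_\nu$, and $t_\nu=|T_\nu|$. The product of the corresponding variables generates an ideal isomorphic to the face ring of the star of $T_\nu$, with degrees shifted by $t_\nu$. The star is Cohen--Macaulay of full dimension. Hence this ideal is free over $A$, with $h_j(Q_\nu)$ generators of degree $j+t_\nu$.

No simplex contains two of the sets $T_\nu$, so the sum of these monomial ideals is direct. Their generators of degree at most $r$ are therefore independent over $A$. They lie in the submodule spanned by the generators of $R$ of degree at most $r$. Comparing ranks, we get
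$$\sum_{i\le r}h_i(P)\ \ge\ \sum_\nu\ \sum_{j+t_\nu\le r}h_j(Q_\nu)\qquad\text{for all }r.$$
The function $\psi(i)=(n-2i)_+^2$ is non-increasing and eventually zero. Summation by parts gives $\sum_ih_i(P)\psi(i)\ge\sum_{\nu,j}h_j(Q_\nu)\psi(j+t_\nu)$. By symmetry of the $h$-vectors, twice this inequality is~{\sc (ii)}.

{\bf 3.} By the Cauchy--Schwarz inequality,
$$\sigma\sqrt z\ge\EE\bigl(|Y|(|Y|-t)_+\bigr)\ge\sigma^2-t\,\EE|Y|.$$
Being symmetric and unimodal, the law of $Y$ is a mixture of uniform laws on the sets $\{1-u,3-u,\dots,u-1\}$. Such a law has second moment $(u^2-1)/3$ and mean absolute value at most $u/2$. So $(\EE|Y|)^2\le(3\sigma^2+1)/4$, which is at most $(7\sigma/8)^2$ for $\sigma\ge4$.
\end{proof}

\section{Triangles and quadrilaterals}

Throughout this section $F$ is an elliptic subdiagram, and $a,b,c,d$ are distinct nodes outside $F$, each of which extends $F$ to an elliptic diagram. Denote by $\delta(a,b)\le\infty$ the distance between $a$ and $b$ in $F\cup\{a,b\}$. Every non-elliptic subdiagram of $F\cup\{a,b\}$ contains both $a$ and $b$. So there is at most one non-elliptic component, which we denote by $H(a,b)$.

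\begin{lemma}\label{three}
Suppose that $F$ together with any two of $a,b,c$ is semidefinite, but $F\cup\{a,b,c\}$ is not. Then at least two of $\delta(a,b)$, $\delta(a,c)$, $\delta(b,c)$ are at most $8$.
\end{lemma}

\begin{proof}
A minimal indefinite subdiagram $M$ of $F\cup\{a,b,c\}$ contains $a,b,c$. As $M$ is connected, at least two of the three pairs are joined in $M$ by a path avoiding the third node. By (D2) such a path has at most $9$ nodes.
\end{proof}

\begin{lemma}\label{bridge}
Suppose that $F\cup\{a,b\}$ is semidefinite and $\delta(a,b)\ge15$. Let $K$ be a component of $F$ adjacent to both $a$ and $b$. Then $K$ is a path $y_1,\dots,y_m$ with simple bonds, and $m\ge14$. The only neighbour of $a$ in $K$ is $y_1$ or $y_2$, and the only neighbour of $b$ is $y_{m-1}$ or $y_m$.
\end{lemma}

\begin{proof}
Take a shortest path $a,x_1,\dots,x_r,b$ through $K$. Then $r\ge14$, so (D3) applies to the component of $F\cup\{a,b\}$ containing it. Each of $x_2,\dots,x_{r-1}$ has two neighbours which are not leaves, and hence has degree $2$. Each of $x_1,x_r$ has at most one further neighbour, which is a leaf. By (D3) again, all bonds of $K$ are simple.
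\end{proof}

\begin{lemma}\label{four}
Suppose that
\begin{itemize}
\item[{\sc (i)}] $F\cup\{a,c\}$ and $F\cup\{b,d\}$ are not elliptic;
\item[{\sc (ii)}] for all $x\in\{a,c\}$ and $y\in\{b,d\}$ the diagram $F\cup\{x,y\}$ is semidefinite and $\delta(x,y)\ge15$.
\end{itemize}
Then there are orthogonal connected non-elliptic subdiagrams $N\supset\{a,c\}$ and $N'\supset\{b,d\}$ such that $F\subset N^\perp\cup N'^\perp$.
\end{lemma}

\begin{proof}
We work in $F\cup\{a,b,c,d\}$, where the distance from $\{a,c\}$ to $\{b,d\}$ is at least $15$. Call a component of $F$ a {\it bridge} if it is adjacent to both pairs. If there are no bridges, take $N=H(a,c)$ and $N'=H(b,d)$.

If there is a bridge, then by Lemma~\ref{bridge} it provides a tail of length at least $13$ in $H(a,c)$. By (D4) this diagram is indefinite. By (D2) it contains a minimal non-elliptic subdiagram $N$ with at most $9$ nodes. Choose $N'\subset H(b,d)$ in the same way. It is enough to show that the distance from $N$ to $N'$ is at least $3$.

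Suppose that $x\in N$ and $x'\in N'$ are joined by a path of length at most $2$. Let $i$ be the distance in $N$ from $x$ to $\{a,c\}$, and $i'$ the distance in $N'$ from $x'$ to $\{b,d\}$. Then $i,i'\le7$ and $i+i'+2\ge15$. We may assume that $i=7$ and $i'\ge6$. The path from $x$ to $x'$ lies in $F$, since otherwise the two pairs would be at distance at most $8$. So $x$ belongs to a bridge.

Now $N$ consists of $a$, $c$ and the seven further nodes of a shortest path to $x$. These lie in the bridge, so they form a tail of length $7$ in $N$. But $N$ has $9$ nodes and is therefore affine. This contradicts (D4).
\end{proof}

\noindent{\bf Remark.} The number $15$ cannot be lowered. The diagram of the pyramid in $\HH^{17}$ from~\cite{T} consists of two copies of $\widetilde E_8$ joined through one node. Take for $a,c$ and $b,d$ the neighbours of the two branch nodes on the short legs, and for $F$ the other nodes. All four distances equal $14$, and the conclusion fails.

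\section{Peripheral faces}\label{per}

This section and the next one contain the proof of

\begin{theorem}\label{main}
Let a Coxeter group $W$ be a virtual $PD^n$-group. Suppose that $W$ is hyperbolic relative to a family of proper standard subgroups, each of which is a virtual Poincar\'e duality group. Then $n<600$.
\end{theorem}

Let $\PP$ be the set of diagrams of the infinite subgroups in the family. Caprace's criterion (\cite{C}, Th.~A and the erratum) gives (P1)--(P3) below, and Davis's theorem gives (P4).

\begin{itemize}
\item[(P1)] Every affine subdiagram with at least $3$ nodes is contained in a member of $\PP$. So is every union of two orthogonal connected non-elliptic subdiagrams.
\item[(P2)] Distinct members of $\PP$ have elliptic intersection.
\item[(P3)] If $J\subset\Phi\in\PP$ and $J$ is connected and non-elliptic, then $J^\perp\subset\Phi$.
\item[(P4)] Every $\Phi\in\PP$ differs from $\Sigma$. It is an orthogonal union of an elliptic diagram $T$ and a diagram $\Phi_0$ whose nerve is a homology $(k-1)$-sphere, $k\ge1$.
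\end{itemize}

Only these four properties will be used. By (P3) the elliptic components of $\Sigma$ belong to all members of $\PP$. We delete them, and so assume that the nerve of $\Sigma$ is a homology $(n-1)$-sphere.

Put $t=|T|$. Every maximal elliptic subdiagram of $\Phi$ contains $T$ and has $k+t$ nodes. Thus $\Phi$ contains a vertex exactly when $k+t=n$. In this case we call the $k$-face $Q$ given by $T$ a {\it peripheral face}, and write $k_Q,t_Q,T_Q$ when necessary. The link of $T$ contains the nerve of $\Phi_0$. Both are homology spheres of the same dimension, so they coincide. Hence $t\ge1$, and the vertices of $Q$ are exactly the vertices $v\subset\Phi$. A $2$-face lying in no peripheral face is called {\it ordinary}.

\begin{lemma}\label{faces}
Peripheral faces have the following properties.
\begin{itemize}
\item[{\sc (i)}] Two of them never share an edge. For the peripheral faces $Q$ through a vertex $v$, the sets $v\setminus T_Q$ are pairwise disjoint unions of components of $v$.
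\item[{\sc (ii)}] An edge $e$ of $Q$ lies in exactly $t_Q$ ordinary $2$-faces, namely $e\setminus\{\tau\}$ for $\tau\in T_Q$.
\item[{\sc (iii)}] No member of $\PP$ contains an ordinary $2$-face together with all its sides.
\end{itemize}
\end{lemma}

\begin{proof}
The union of the two vertices of an edge is not elliptic, so the first claim follows from (P2). The edges of $Q$ at $v$ are obtained by deleting a node of $v\setminus T_Q$, which gives disjointness. These sets are unions of components because $T$ is orthogonal to $\Phi_0$. Part {\sc (ii)} follows from {\sc (i)}. If $\Phi$ contains $F$ and its sides, then $T$ is contained in all vertices of $F$, and hence in their intersection $F$.
\end{proof}

Let $C$ be an affine subdiagram and let $U\subset C^\perp$ be elliptic, with $|U|+|C|=n+1$. The face $U$ is then a simplex of dimension $|C|-1$, with vertices $(U\cup C)\setminus\{x\}$, $x\in C$. We call it an {\it affine simplex}. Its edge $(U\cup C)\setminus\{a,b\}$ is {\it long} if the distance between $a$ and $b$ in $C$ is at least $15$.

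The union of the vertices of any edge of this simplex is $U\cup C$, which determines $C$ and $U$. So affine simplices share no edges, and for those passing through $v$ the sets $v\setminus U$ are disjoint unions of components of $v$. It also follows that an affine simplex with an edge in a peripheral face lies in that face. By (P1) and (P3), every long edge lies in a peripheral face.

Let $v$ be a vertex of a peripheral face $Q$ of dimension $k$. Let $m_1,m_2,\dots$ be the dimensions of the affine simplices lying in $Q$ and passing through $v$, so that $\sum m_i\le k$. Put $\ell_v=\sum(m_i-28)_+$, and let $\ell=\ell(Q)$ be the mean of $\ell_v$ over the vertices of $Q$.

\begin{lemma}\label{var}
The face $Q$ has at least $f(Q)\ell/2$ long edges, and
$$\sigma(Q)^2\ \le\ 10k+\frac1{3f(Q)}\sum_v\ell_v(\ell_v+28)\ \le\ 10k+\frac{k\ell}3 .$$
\end{lemma}

\begin{proof}
By Lemma~\ref{pairs}, an affine $m$-simplex has at least $(m+1)(m-28)_+/2$ long edges. It has $m+1$ vertices, so the first claim follows.

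By Lemma~\ref{hvec}{\sc (i)}, $f(Q)(\sigma(Q)^2-k)$ is at most twice the number of triangles in $Q$. Let $F$ be a triangle with sides $a,b,c$. If $F\cup\{a,b,c\}$ is semidefinite, it has a unique affine component. This component contains $a,b,c$, so $F$ lies in an affine simplex. Such triangles have $\sum\binom{m_i}2$ angles at $v$.

By Lemma~\ref{three}, every other triangle has two angles with $\delta\le8$. If such an angle is at $v$, its nodes lie in one component of $v\setminus T_Q$, and this component is outside all the sets $v\setminus U$. By Lemma~\ref{pairs} there are at most $8(k-\sum m_i)$ such angles at $v$. Therefore $\sigma(Q)^2$ is at most the mean over $v$ of
\begin{align*}
k+\frac23\sum\binom{m_i}2+8\Bigl(k-\sum m_i\Bigr)
&=9\Bigl(k-\sum m_i\Bigr)+\sum\frac{m_i(m_i+2)}3\\
&\le10k+\frac13\sum m_i(m_i-28)_+ .
\end{align*}
Finally, $\sum m_i(m_i-28)_+\le\ell_v(\ell_v+28)\le k\ell_v$.
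\end{proof}

\section{Plane angles}

We now count the angles of ordinary $2$-faces in two ways. An angle is {\it short} if its two nodes are at distance at most $14$ in the diagram of its vertex. A long edge lying in a peripheral face $Q$ receives the weight $k_Q/n$. Let $s(F)$ be the number of short angles of $F$, and $w(F)$ the total weight of its long sides.

\begin{lemma}\label{polygon}
Every ordinary $2$-face $F$ satisfies $p(F)-w(F)+s(F)\ge5$.
\end{lemma}

\begin{proof}
Let $\tau$ be a long side of $F$, lying in a peripheral face $Q$, and let $a,b$ be the sides next to it. By Lemma~\ref{faces}{\sc (ii)}, $\tau\in T_Q$. So $\tau$ belongs to the set $U$ of the affine simplex, and
\begin{equation}\label{long}
H(a,b)\text{ is affine},\qquad 15\le\delta(a,b)<\infty,\qquad \tau\in H(a,b)^\perp .
\end{equation}

{\bf 1.} Let $I$ be a set of long sides, no two of them consecutive, and put $q=p(F)-|I|\ge2$. We show that $q+s(F)\ge5$.

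Remove $I$ from the cyclic sequence of sides. Two sides $x,y$ that are now consecutive either form an angle of $F$ or are as in~\eqref{long}. In both cases $F\cup\{x,y\}$ is semidefinite, and if $\delta(x,y)\le14$ they form a short angle. Let $X$ be the union of $F$ and the $q$ remaining sides. If a member of $\PP$ contained $X$, it would contain $I$ by~\eqref{long} and (P3), contrary to Lemma~\ref{faces}{\sc (iii)}. So no member contains $X$.

Let $q\le3$, and suppose that $X$ is semidefinite. Then it has an affine component with at least $3$ nodes. Indeed, this follows from~\eqref{long} if $I\ne\emptyset$; otherwise $F$ is a triangle, $X$ is not elliptic, and every non-elliptic subdiagram of $X$ contains all three sides. By (P1) and (P3) a member of $\PP$ contains $X$, which is impossible. Thus $X$ is not semidefinite, $q=3$, and $s(F)\ge2$ by Lemma~\ref{three}.

If $q=4$ and $s(F)=0$, then Lemma~\ref{four} applies to the remaining sides. By (P1) a member of $\PP$ contains $N\cup N'$, and by (P3) it contains $X$. So $s(F)\ge1$. For $q\ge5$ there is nothing to prove.

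{\bf 2.} It remains to choose $I$ with $|I|\ge w(F)$. Consecutive long sides lie in different peripheral faces, because $F$ is ordinary. By Lemma~\ref{faces}{\sc (i)} the sum of their weights is at most $1$. So a run of $j$ long sides has weight at most $\lceil j/2\rceil$, and we take alternate sides in each maximal run. This gives the required set unless $p(F)$ is odd and all sides are long.

In that case let $x_1,x_2,\dots$ be the sides, indexed cyclically. By~\eqref{long} some component $K$ of $F$ is adjacent to $x_1$ and $x_3$. If $K$ is adjacent to $x_{i-2}$ and $x_i$, then it is adjacent to $x_{i+2}$. Otherwise Lemma~\ref{bridge} would give a tail of length at least $13$ in the affine diagram $H(x_i,x_{i+2})$. As $p(F)$ is odd, $K$ is adjacent to $x_2$. This contradicts $x_2\in H(x_1,x_3)^\perp$.
\end{proof}

Call a peripheral face {\it big} if its dimension exceeds $n/2$. By Lemma~\ref{faces}{\sc (i)}, two big faces never share a vertex.

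\begin{lemma}\label{big}
If $n\ge300$, there is a big face whose parameters $k,t,\sigma,\ell$ satisfy
\begin{equation}\label{key}
G(\sigma)\ge2k-118+\frac{4k\ell}n,\quad\text{where}\quad
G(x)=\frac5t\Bigl(x^2-\bigl(x-\tfrac78t\bigr)_+^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Below $F$ runs over ordinary $2$-faces and $Q$ over peripheral faces. For a vertex $v$ put $r_v=n-\sum k_Q$, the sum being over the faces $Q$ through $v$. Put $\Delta_Q=\sigma(Q)^2-z(Q)$ if $Q$ is big, and $\Delta_Q=\sigma(Q)^2$ otherwise. Apply Lemma~\ref{hvec}{\sc (i)} to $P$ and to each $Q$, and Lemma~\ref{hvec}{\sc (ii)} to the big faces. We obtain
$$2\sum_F(p(F)-4)\le\sum_vr_v+\sum_Qf(Q)\Delta_Q .$$
An angle at $v$ belongs to an ordinary face unless both its nodes lie in one set $v\setminus T_Q$. If such an angle is short, both nodes are among the $r_v$ nodes outside these sets. By Lemmas~\ref{pairs}, \ref{faces} and~\ref{var},
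\begin{gather*}
2\sum_Fp(F)=(n-1)\sum_vr_v+\sum_Qf(Q)k_Qt_Q,\\
\sum_Fs(F)\le14\sum_vr_v,\qquad
\sum_Fw(F)\ge\sum_Qf(Q)\frac{k_Qt_Q\ell(Q)}{2n}.
\end{gather*}
Lemma~\ref{polygon} can be written as $10(p-4)\ge2p+8w-8s$. Summing it over $F$ gives
\begin{equation}\label{sum}
\sum_v\Bigl((n-118)r_v+\sum_{Q\text{ through }v}g_Q\Bigr)\le0,
\end{equation}
where $g_Q=k_Qt_Q+4k_Qt_Q\ell(Q)/n-5\Delta_Q$.

Choose a vertex whose term in~\eqref{sum} is not positive. If $Q$ is not big, then $t_Q\ge n/2$, and Lemma~\ref{var} gives $g_Q\ge k_Q(t_Q-50)>0$. So our vertex lies in a big face, with parameters $k,t,\sigma,z,\ell$. Every other peripheral face through it has $t_Q\ge k$. Thus each of the $t$ remaining nodes contributes at least $k-118$, and
$$5(\sigma^2-z)/t\ge2k-118+4k\ell/n .$$
As $k>150$, this forces $\sigma>4$. Now apply Lemma~\ref{hvec}{\sc (iii)}.
\end{proof}

The function $G$ is increasing and convex for $x\ge0$, and
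\begin{equation}\label{G}
G(x)=\frac{35x}4-\frac{245t}{64}\ \text{ for }x\ge\frac{7t}8,\qquad
G(x)=\frac{5x^2}t\le\frac{35x}8\ \text{ for }x\le\frac{7t}8 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $n\ge300$. By Lemma~\ref{var}, the right side of~\eqref{key} is at least $2k-238+12\sigma^2/n$. If $\sigma\ge7t/8$, then $G(\sigma)\le35\sigma/4-2t$, and
$$238\ge2n-\frac{35\sigma}4+\frac{12\sigma^2}n\ge\Bigl(2-\frac{1225}{768}\Bigr)n>0.4\,n .$$
Otherwise, since $2k>n$,
$$238>n-\frac{35\sigma}8+\frac{12\sigma^2}n\ge\Bigl(1-\frac{1225}{3072}\Bigr)n>0.6\,n .$$
In both cases $n<600$.
\end{proof}

\section{Products of simplices}

For groups with isolated flats the peripheral faces are products of simplices, and the estimate improves.

\begin{theorem}\label{flats}
Let a Coxeter group $W$ be a virtual $PD^n$-group with isolated flats. If $W$ is not virtually abelian, then $n<300$.
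\end{theorem}

We use the following criterion.

\begin{lemma}[\cite{C}, Cor.~D]\label{crit}
A Coxeter group has isolated flats if and only if any two orthogonal connected non-elliptic subdiagrams are both affine.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{flats}]
{\bf 1.} Let $\PP$ consist of the diagrams $\Phi(C)=C\cup C^\perp$ with $C$ affine. They are semidefinite by Lemma~\ref{crit}, so they differ from $\Sigma$. A connected non-elliptic subdiagram $C'\ne C$ of $\Phi(C)$ is a component of it by (D1). Hence $\Phi(C)\subset\Phi(C')$, and by symmetry the two coincide. This gives (P2) and (P3), while (P1) follows from Lemma~\ref{crit}. The nerve of the union of the affine components of $\Phi(C)$ is a join of boundaries of simplices, so (P4) holds too.

{\bf 2.} Suppose that $n\ge300$, and take the face given by Lemma~\ref{big}. The numbers $m_i$ are the dimensions of its simplex factors, so $\ell_v=\ell$ at all its vertices, and $0\le\ell\le k-28$. By Lemma~\ref{var},
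$$\sigma\le x(\ell),\qquad\text{where}\quad x(\ell)^2=10k+\frac{\ell(\ell+28)}3=\frac{(\ell+14)^2+30k-196}3 .$$
Since $k>150$, the function $x(\ell)$ is convex, and so is $G(x(\ell))$. To contradict~\eqref{key}, it suffices to check that $G(x(\ell))<2k-118+4k\ell/n$ at the two ends of the interval. We use~\eqref{G}.

Let $\ell=0$, so that $x=\sqrt{10k}$. If $x\ge7t/8$, then
$$G(x)\le\tfrac{35}4\sqrt{10n}-2t<2n-118-2t=2k-118,$$
because $n\ge300$. Otherwise $t>44$, and $G(x)=50k/t<1.14\,k<2k-118$.

Let $\ell=k-28$, so that $x<(k+1)/\sqrt3$. If $x\ge7t/8$, then $G(x)<5.06(k+1)-3.82(n-k)$. The difference of the two sides therefore exceeds
$$4k^2/n-6.88\,k+3.82\,n-236\ \ge\ 0.86\,n-236>0 .$$
Otherwise $G(x)<2.53(k+1)<4k-174<2k-118+4k\ell/n$.
\end{proof}

\section{Cubes}

If $W$ is right-angled, the peripheral faces just constructed are cubes, and we can compute with the binomial law.

\begin{theorem}\label{right}
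Let a right-angled Coxeter group $W$ be a virtual $PD^n$-group with isolated flats. If $W$ is not virtually abelian, then $n\le14$.
\end{theorem}

\begin{proof}
The diagram of a vertex has no bonds, so there are no short angles. By Lemma~\ref{polygon} every ordinary $2$-face has at least five sides. All other $2$-faces are squares.

Give an angle of an ordinary face the mass $0.218$ if one of its sides lies in a big cube, and the mass $0.128$ otherwise. Consecutive sides of an ordinary face cannot both lie in big cubes. So a pentagon has mass at most $4\cdot0.218+0.128=1$, and every $2$-face $F$ has mass at most $p(F)-4$. Put $z_v=z(Q)$ if $v$ lies in a big cube $Q$, and $z_v=0$ otherwise. By Lemma~\ref{hvec}, the total mass is at most $\sum_v(n-z_v)/2$. We show that for $n\ge15$ the mass at each vertex exceeds $(n-z_v)/2$, which is a contradiction.

If $v$ lies in no big cube, at least $n\lceil n/2\rceil/2\ge4n$ angles at $v$ belong to ordinary faces. Their mass is at least $0.512\,n$.

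Let $v$ lie in a big cube of dimension $k=n-t$. The mass at $v$ is at least $0.218\,kt$. For $t\ge3$ this is at least $0.654(n-3)>n/2$. For $t\le2$ we use that $Y=Y_Q$ is a sum of $k$ independent signs. Thus
$$\EE|Y|=k\,e_k,\qquad \Pr(Y=0)\le e_k,\qquad\text{where}\quad e_k=2^{1-k}\binom{k-1}{\lfloor(k-1)/2\rfloor}.$$
The sequence $e_k$ is non-increasing, with $e_{13}=231/1024$ and $e_{14}=429/2048$.

If $t=2$, then $k\ge13$, and Lemma~\ref{hvec}{\sc (iii)} gives $z_v\ge k(1-2e_{13})^2>0.3\,k$. Hence $(n-z_v)/2<0.35\,k+1<0.436\,k$.

If $t=1$, then $k\ge14$ and $z_v=k+1-2\,\EE|Y|-\Pr(Y=0)$. Hence $(n-z_v)/2\le(k+\frac12)e_{14}<0.218\,k$.
\end{proof}

\section{Projective polytopes}

Finally, we apply Theorem~\ref{flats} to the linear reflection groups of Vinberg~\cite{V1}. The facts quoted here can be found in~\cite{V1,FH}.

A {\it projective Coxeter polytope} $\Pi$ is given by a sharp cone $\{\alpha_s\le0,\ s\in S\}$ in $\mathbb R^{n+1}$ and reflections $x\mapsto x-\alpha_s(x)b_s$ in its facets. The matrix $A=(\alpha_s(b_r))$ is required to be a Cartan matrix of a Coxeter diagram, which we also denote by $S$. If $J\subset S$ is elliptic, the submatrix $A_J$ has an inverse with non-negative entries. If $J$ is connected and non-elliptic, there is a vector $\lambda>0$ with $A_J\lambda=0$ ({\it zero type}) or $A_J\lambda<0$ ({\it negative type}). The images of $\Pi$ under the reflection group tile a convex domain $\Omega$. It is properly convex exactly when all components of $S$ have negative type, and then it carries the Hilbert volume.

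Let $S_v$ be the set of facets through a vertex $v$. The vertex is {\it elliptic} if $S_v$ is elliptic; it is then simple. It is {\it parabolic} if $A_{S_v}$ has rank $n-1$ and all components of $S_v$ have zero type. In that case the components are affine, and the vertex figure is a product of simplices, one for each component. For properly convex $\Omega$, the action is cocompact exactly when all vertices are elliptic. By~\cite{FH}, Th.~1.1, it has finite covolume exactly when every vertex is elliptic or parabolic.

\begin{theorem}\label{proj}
Let $\Pi$ be a projective Coxeter $n$-polytope whose domain $\Omega$ is properly convex. If the reflection group acts on $\Omega$ with finite covolume but not cocompactly, then $n<300$.
\end{theorem}

\begin{proof}
{\bf 1.} For each parabolic vertex $v$ add to $S$ a node $\tau_v$. Make it orthogonal to $S_v$, and join it to all other nodes by bonds labeled $\infty$. Denote the resulting diagram by $\Sigma$.

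Let $J\subset S$ be elliptic, and let $x$ be an interior point of the cone. Put $\lambda=-A_J^{-1}(\alpha_s(x))_{s\in J}\ge0$. The point $x+\sum\lambda_sb_s$ belongs to the cone and lies on exactly the facets in $J$. Conversely, the facets through any point of $\Pi$ other than a parabolic vertex form an elliptic diagram. So the nerve of $\Sigma$ is dual to the simple polytope obtained by truncating the parabolic vertices, and is an $(n-1)$-sphere.

{\bf 2.} For a connected non-elliptic $J\subset S$ put $u_J=\sum\lambda_sb_s$, with $\lambda$ as in the definition of the type. Then $\alpha_r(u_J)\le0$ for all $r\in S$, with equality for $r\in J^\perp$. At least one inequality is strict, since $J$ either has a neighbour in $S$ or has negative type. So $u_J$ represents a point of $\Pi$.

Let $C$ be a component of $S_v$, with $v$ parabolic. Then $u_C$ lies on all facets through $v$, and so represents $v$. Thus $C$ determines $v$, and in $\Sigma$ we have $C^\perp=(S_v\setminus C)\cup\{\tau_v\}$.

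Now let $J,J'\subset\Sigma$ be orthogonal, connected and non-elliptic. If one of them, say $J$, contains a node $\tau_v$, then $J'\subset S_v$. If both are contained in $S$, then $u_J$ lies on all facets in $J'$. It is therefore a parabolic vertex $v$, and again $J'\subset S_v$. In either case $J'$ is a component of $S_v$. By the formula for $C^\perp$, so is $J$. Hence the group of $\Sigma$ has isolated flats, by Lemma~\ref{crit}.

{\bf 3.} There is at least one parabolic vertex $v$. A component of $S_v$ has zero type, so it is not a component of $S$. By (D1), $\Sigma$ is not semidefinite, and Theorem~\ref{flats} applies.
\end{proof}

\noindent{\bf Remark.} We do not claim that the constants are optimal. The truncation above, applied to the polytopes of~\cite{B} and~\cite{PV}, shows that $n=21$ occurs in Theorem~\ref{flats} and $n=8$ in Theorem~\ref{right}.

\end{document}
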